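\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\lk}{lk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\h}{\widetilde H}
\newcommand{\tD}{\widetilde\Delta}

\begin{document}

\title[Flag manifolds with few vertices]{The minimal number of vertices of a non-simply connected flag manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a flag triangulation of a closed, non-simply connected manifold of dimension $d\geqslant 3$ has at least $6d$ vertices, and that this bound is attained for every $d$. We also show that a flag $d$-manifold with at most $4d+2$ vertices is a sphere, and that the smallest flag $3$-manifold other than a sphere has $18$ vertices.
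\end{abstract}

\maketitle

\section*{Introduction}

A simplicial complex is \emph{flag} if every set of pairwise adjacent vertices is a face. Equivalently, it is the independence complex of a graph, namely the complement of its $1$-skeleton. The boundary of the cross-polytope is a flag $d$-sphere with $2d+2$ vertices, and no closed flag $d$-manifold has fewer. This paper is concerned with the number of vertices needed to triangulate, in a flag way, a manifold that is not a sphere.

Without the flag condition the basic results are due to Brehm and K\"uhnel \cite{BK}. A combinatorial $d$-manifold with fewer than $3d/2+3$ vertices is a sphere, and for $d\geqslant 3$ one with fewer than $2d+3$ vertices is simply connected. The second bound is attained in every dimension by K\"uhnel's sphere bundles over the circle \cite{K} (see also \cite{W}, \cite{BD}, \cite{CSS}).

Much less is known for flag manifolds. Bibby, Odesky, Wang, Wang, Zhang and Zheng \cite{BOW} proved that the smallest flag triangulations of the projective plane and of the torus have $11$ and $12$ vertices, and they searched by computer for small flag $3$-manifolds. Recently Basak, Ghosh and Gupta \cite{BGG} classified the flag normal $d$-pseudomanifolds with at most $2d+7$ vertices, and found that for $d\geqslant 3$ the manifolds among them are spheres. They asked how many vertices are needed before a flag manifold can have a different topology. To our knowledge $2d+8$ is the best lower bound so far.

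Our starting point is the work of Hoang and Trung \cite{HT} on triangle-free Gorenstein graphs. They showed that deleting an induced cone from a homology sphere leaves an acyclic complex \cite[Lemma 1.4]{HT}, and they used this to prove that certain flag complexes are homology spheres by cutting them along the star of a vertex. We use the same principle in the opposite direction. If a flag manifold is not a sphere, then its topology survives the deletion of any star, so every vertex has many non-neighbors. By following this information through the links we also find a vertex with many neighbors.

This gives the exact flag analogue of the bound $2d+3$. The main result of the paper is the following theorem; the word ``manifold'' includes homology manifolds.

\smallskip
\noindent{\bf Theorem \ref{main}.} {\it Let $\Delta$ be a closed flag manifold of dimension $d\geqslant 3$ with $n$ vertices.
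\begin{enumerate}
\item If $\Delta$ is not simply connected, then $n\geqslant 6d$. For every $d$ this bound is attained by a flag triangulation of an $S^{d-1}$-bundle over the circle.
\item If $\Delta$ is not homotopy equivalent to a sphere, then $n\geqslant 4d+3$.
\item If $d=3$ and $n\leqslant 17$, then $\Delta$ is a $3$-sphere, and $17$ cannot be replaced by $18$.
\end{enumerate}}
\smallskip

Thus the question of \cite{BGG} is answered completely in dimension three, and for non-simply connected manifolds in every dimension. For $d\geqslant 4$ we do not decide whether a simply connected manifold other than a sphere can have fewer than $6d$ vertices. The overall minimum then lies between $4d+3$ and $6d$.

Section 1 contains the facts on deletions and separating sets that we need, and a counting lemma which produces vertices of large degree. Section 2 treats non-simply connected manifolds. In Section 3 we bound the number of vertices in terms of higher homology and deduce the main result.

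\section{Preliminaries}

Let $\Delta$ be a locally finite flag complex with vertex set $V$. Adjacency, degrees, paths and distances always refer to the $1$-skeleton of $\Delta$. We identify a set $S\subseteq V$ with the subcomplex that it induces, and we write $\Delta\setminus S$ for the subcomplex induced by $V\setminus S$. Let $N(S)$ be the set of vertices outside $S$ having a neighbor in $S$. For a vertex $v$, the set $N(v)$ induces the link $\lk v$, and $N[v]:=N(v)\cup\{v\}$ induces the star of $v$. A set $S$ is a \emph{cone} if $v\in S\subseteq N[v]$ for some $v$. It \emph{separates} $\Delta$ if $\Delta\setminus S$ is disconnected.

By a \emph{$0$-manifold} we mean two points, and by a \emph{$1$-manifold} a cycle. For $d\geqslant 2$, a \emph{$d$-manifold} is a connected, locally finite complex in which the link of every nonempty face $F$ has dimension $d-|F|$ and the integral homology of $S^{d-|F|}$. It is \emph{closed} if it is finite. Every triangulation of a closed connected topological manifold is a closed manifold in this sense. The link of a vertex in a $d$-manifold is a closed orientable $(d-1)$-manifold.

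Homology is taken over a field $\F$, and throughout this section manifolds are assumed to be orientable over $\F$. This is no restriction for $\F=\Z_2$. The \emph{Leray number} $L(S)$ of a set $S\subseteq V$ is the largest $r$ such that $\h_{r-1}(T)\neq 0$ for some finite $T\subseteq S$. Note that $L(S)\geqslant 0$, as $\h_{-1}(\emptyset)\ne 0$. The following lemma is well known (see, e.g., \cite{Me}).

\begin{lem}\label{leray}
Let $r\geqslant 1$, and let $S$ be minimal under inclusion with $L(S)\geqslant r$. Then every $c\in S$ has a non-neighbor in $S\setminus\{c\}$ and satisfies $L(S\cap N(c))\geqslant r-1$. Consequently $|T|\geqslant 2L(T)$ for every set $T$.
\end{lem}
\begin{proof}
There is $k\geqslant r-1$ with $\h_k(S)\neq 0$. In particular $S$ is not a cone. By minimality, the first term of the exact sequence
$$\h_k(S\setminus\{c\})\longrightarrow \h_k(S)\longrightarrow \h_{k-1}(S\cap N(c))$$
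vanishes, so the last term does not. The final assertion follows by induction.
\end{proof}

Hence a closed flag $d$-manifold has at least $2d+2$ vertices. In any flag $d$-manifold with $d\geqslant 2$, every vertex has degree at least $2d$, and two adjacent vertices have at least $2d-2$ common neighbors.

We use Alexander--Lefschetz duality for homology manifolds (see \cite[Chapter 8]{Mu}): if $\Delta$ is a $d$-manifold and $S$ is a finite set of vertices, then
\begin{equation}\label{dual}
H_k(\Delta,\Delta\setminus S)\cong H^{d-k}(S)\quad\text{for all } k.
\end{equation}
Part (1) of the next lemma is the version for manifolds of the cone deletion lemma of Hoang and Trung. For the bound on $|S|$ in part (2), see also Athanasiadis \cite{A}.

\begin{lem}\label{cone}
Let $\Delta$ be a flag $d$-manifold and $S$ a finite set of vertices.
\begin{enumerate}
\item If $d\geqslant 2$ and $S$ is a cone, then $\Delta\setminus S$ is connected, and $H_k(\Delta\setminus S)\to H_k(\Delta)$ is surjective for all $k<d$.
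\item If $S$ separates $\Delta$, then $L(S)\geqslant d$, and so $|S|\geqslant 2d$.
\item If $d\geqslant 3$, $H_1(\Delta)=0$ and $H_1(\Delta\setminus S)\neq 0$, then $|S|\geqslant 2d-2$.
\end{enumerate}
\end{lem}
\begin{proof}
We combine \eqref{dual} with the exact sequence of the pair $(\Delta,\Delta\setminus S)$. In (1) the relative homology vanishes in all degrees $k\neq d$, which gives both assertions. Part (2) is clear for $d\leqslant 1$. For $d\geqslant 2$ we have $H_1(\Delta,\Delta\setminus S)\neq 0$, so $H^{d-1}(S)\neq 0$. In (3) we have $H_2(\Delta,\Delta\setminus S)\neq 0$, so $H^{d-2}(S)\neq 0$ and $L(S)\geqslant d-1$. The bounds on $|S|$ follow from Lemma \ref{leray}.
\end{proof}

\begin{lem}\label{far}
Let $\Delta$ be a closed flag $d$-manifold, and let $S$ separate $\Delta$. If a vertex $u\notin S$ has at most $m$ neighbors in $S$, then $\Delta$ has at least $4d+2-2m$ vertices.
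\end{lem}
\begin{proof}
We use induction on $d$, the case $d=0$ being clear. We may assume that $S$ is a minimal separating set. Suppose first that $u$ has no neighbor in $S$. Then $N[u]$ and $S$ are disjoint, and their union misses a component of $\Delta\setminus S$. So there are at least $(2d+1)+2d+1$ vertices.

Now let $y\in S$ be adjacent to $u$. By minimality $y$ has a neighbor in every component of $\Delta\setminus S$, so $S\cap N(y)$ separates $\lk y$. The vertex $u$ of $\lk y$ has at most $m-1$ neighbors in this set. By induction,
$$|N(y)|\geqslant 4(d-1)+2-2(m-1)=4d-2m.$$
Since $\Delta$ is not a cone, it has at least two vertices outside $N(y)$.
\end{proof}

Next we record a form of the classical Phragm\'en--Brouwer property.

\begin{lem}\label{PB}
Let $\Lambda$ be a complex with $H_1(\Lambda;\Z_2)=0$. Let $P$ and $Q$ be disjoint sets of vertices with no edge between them. If two vertices $y,z$ are joined by a path avoiding $P$ and by a path avoiding $Q$, then they are joined by a path avoiding $P\cup Q$.
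\end{lem}
\begin{proof}
Let $C$ be the component of $y$ in $\Lambda\setminus(P\cup Q)$, and suppose that $z\notin C$. Mark the edges that join $C$ to $P$. If a triangle contains a marked edge, then its third vertex lies in $C$ or in $P$, so it contains exactly two marked edges. As $H_1(\Lambda;\Z_2)=0$, every closed walk uses an even number of marked edges. But the path avoiding $P$ uses none, and the path avoiding $Q$ uses an odd number. This is a contradiction.
\end{proof}

The following counting lemma is our source of vertices of large degree.

\begin{lem}\label{count}
Let $\Delta$ be a flag $d$-manifold and $X$ a finite nonempty set of vertices. If $L(V\setminus X)\geqslant r$, where $0\leqslant r\leqslant d$, then
$$\sum_{x\in X}2^{|N(x)\setminus X|}\geqslant (2d-2r+1)\,4^r.$$
\end{lem}
\begin{proof}
Put $m(x):=|N(x)\setminus X|$ and $K:=(2d-2r+1)4^r$. We use induction on $r$. If $r=0$, take any $x\in X$. The sum is at least
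$$2^{m(x)}+|N(x)\cap X|\geqslant 1+\deg x\geqslant 2d+1.$$

Let $r\geqslant 1$. We first observe that $L(N(X))\geqslant r$. This is the hypothesis if $N(X)=V\setminus X$. Otherwise $N(X)$ separates $\Delta$, and Lemma \ref{cone}(2) applies. By Lemma \ref{leray} there are distinct non-adjacent vertices $c_1,c_2\in N(X)$ such that
$$L(N(c_i)\setminus X)\geqslant r-1\qquad(i=1,2).$$
The set $X_i:=X\cap N(c_i)$ is nonempty. For $x\in X_i$ let $m_i(x)$ be the number of common neighbors of $x$ and $c_i$ outside $X$. The induction hypothesis, applied to $X_i$ in the $(d-1)$-manifold $\lk c_i$, gives
$$\sum_{x\in X_i}2^{m_i(x)}\geqslant K/4.$$
Neither $c_1$ nor $c_2$ is counted by $m_1(x)$ or $m_2(x)$. Hence $m(x)\geqslant m_i(x)+1$ for $x\in X_i$, and $m(x)\geqslant\max\{m_1(x),m_2(x)\}+2$ for $x\in X_1\cap X_2$. Therefore
$$\sum_{x\in X}2^{m(x)}\geqslant 2\sum_{x\in X_1}2^{m_1(x)}+2\sum_{x\in X_2}2^{m_2(x)}\geqslant K.\qedhere$$
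\end{proof}

We apply the lemma to the star of a vertex.

\begin{cor}\label{degree}
Let $\Delta$ be a flag $d$-manifold with $d\geqslant 2$ and maximum degree $D$. Let $v$ be a vertex with $L(V\setminus N[v])\geqslant r$, where $1\leqslant r\leqslant d$. Then
$$(2d-2r+1)\,4^r\leqslant\sum_{x\in N(v)}2^{\deg x-1-|N(v)\cap N(x)|}\leqslant D\cdot 2^{D-2d+1}.$$
\end{cor}
\begin{proof}
Take $X=N[v]$ in Lemma \ref{count}. The vertex $v$ contributes $1$, and the other vertices contribute the middle sum. Each term of this sum is even, because $\lk x$ is not a cone. The left-hand side is also even, so the contribution of $v$ may be dropped. The second inequality follows from $|N(v)\cap N(x)|\geqslant 2d-2$.
\end{proof}

\section{Non-simply connected flag manifolds}

In this section we determine the least number of vertices of a non-simply connected flag manifold. We begin with the examples. Like K\"uhnel's manifolds, they are obtained by adding a handle to a sphere. Flag handle additions in dimension three were used in \cite{BOW}.

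\begin{prop}\label{example}
For every $d\geqslant 2$ there is a flag triangulation, with $6d$ vertices, of an $S^{d-1}$-bundle over the circle. The bundle is $S^{d-1}\times S^1$ for even $d$, and is non-orientable for odd $d$.
\end{prop}
\begin{proof}
Let $\Gamma$ be the flag complex on $\Z\times\{+,-\}$ in which $(i,\varepsilon)$ and $(j,\varepsilon')$ are adjacent if
$$0<|i-j|<d,\qquad\text{or}\qquad |i-j|=d\ \text{ and }\ \varepsilon=\varepsilon'.$$
Let $\Gamma_{[p,q]}$ be the subcomplex induced by the vertices with $p\leqslant i\leqslant q$. For $q\geqslant p+d-1$, form a flag complex $\Sigma_{p,q}$ from $\Gamma_{[p,q]}$ by adding two non-adjacent vertices $w^-$ and $w^+$, with links $\Gamma_{[p,p+d-1]}$ and $\Gamma_{[q-d+1,q]}$ respectively.

Then $\Sigma_{p,p+d-1}$ is the boundary of a $(d+1)$-dimensional cross-polytope. Moreover, $\Sigma_{p,q+1}$ arises from $\Sigma_{p,q}$ by subdividing, for both signs $\varepsilon$, the edge from $w^+$ to $(q-d+1,\varepsilon)$ with the new vertex $(q+1,\varepsilon)$. So every $\Sigma_{p,q}$ is a PL $d$-sphere. Each vertex of $\Gamma$ has the same link as in a suitable $\Sigma_{p,q}$, hence $\Gamma$ is a PL $d$-manifold.

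Consider the automorphism $g(i,\varepsilon)=(i+3d,-\varepsilon)$ of $\Gamma$. A walk of length at most three changes the first coordinate by at most $3d$, and it preserves the sign when the change is exactly $3d$. Thus every vertex has distance at least four from its other translates under $\langle g\rangle$. It follows that $\Gamma/\langle g\rangle$ is a flag complex with the same vertex links as $\Gamma$. It has $6d$ vertices.

The complex $\Gamma_{[1,4d]}$ is the sphere $\Sigma_{1,4d}$ with the interiors of two disjoint balls removed, so it is homeomorphic to $S^{d-1}\times[0,1]$ (see \cite[Chapter 3]{RS}). The quotient is obtained by identifying its two ends through $g$, and is therefore an $S^{d-1}$-bundle over the circle. Finally, $(i,\varepsilon)\mapsto(i\bmod d,\varepsilon)$ is a simplicial map from $\Gamma$ to the boundary of the $d$-dimensional cross-polytope. It is an isomorphism on each of the two ends, and it carries $g$ to the antipodal map. So the monodromy has degree $(-1)^d$.
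\end{proof}

For the rest of this section, $\Delta$ is a closed flag $d$-manifold with $d\geqslant 3$ which is not simply connected. It has $n$ vertices and maximum degree $D$, and we take $\F=\Z_2$.

Let $\varphi\colon\tD\to\Delta$ be the universal covering. Since $\Delta$ is flag, closed walks of length at most three are null-homotopic. Hence
\begin{equation}\label{four}
\text{distinct lifts of a vertex have distance at least four in }\tD.
\end{equation}
The complex $\tD$ is a flag $d$-manifold with the same vertex links as $\Delta$, and $H_1(\tD)=0$.

\begin{lem}\label{maxdeg}
We have $D>10d/3-2$.
\end{lem}
\begin{proof}
Let $v$ be a vertex of $\tD$. By \eqref{four}, the vertices at distance two from $v$ separate $v$ from the other lifts of $\varphi(v)$. By Lemma \ref{cone}(2), Corollary \ref{degree} applies to $\tD$ with $r=d$. It gives $D\geqslant 2^{4d-1-D}$.

Suppose that $D\leqslant 10d/3-2$. Then $10d/3-2\geqslant 2^{2d/3+1}$, which is false for $d\geqslant 4$. So $d=3$ and $D\leqslant 8$, and Corollary \ref{degree} yields
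$$64\leqslant\sum_{x\in N(v)}2^{7-|N(v)\cap N(x)|}\leqslant 8\deg v\leqslant 64.$$
Thus $\lk v$ is a triangulated $2$-sphere with eight vertices, all of degree four. It would have $16$ edges, whereas Euler's formula requires $18$.
\end{proof}

Call a set $X\subseteq V$ \emph{inessential} if every closed walk in $X$ is null-homotopic in $\Delta$, and \emph{essential} otherwise. If $X$ is inessential, then $\varphi$ is injective on every component of $\varphi^{-1}(X)$. A \emph{cut} is a set $W\subseteq V$ such that $V\setminus W$ is inessential. Let $\tau$ be the least size of a cut. Note that $\tau>0$.

The first step is to show that the non-neighbors of a vertex form a cut which still carries a nontrivial loop.

\begin{lem}\label{antistar}
For every vertex $v$, the set $B:=V\setminus N[v]$ is an essential cut.
\end{lem}
\begin{proof}
The star $N[v]$ is contractible, so $B$ is a cut. The set $\varphi^{-1}(N[v])$ is the union of the stars of the lifts of $v$. By \eqref{four} these stars are disjoint and no edge joins two of them.

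Take two distinct lifts of a vertex of $B$, and a path between them that meets as few of these stars as possible. Suppose that it meets a star $P$, and let $Q$ be the union of the stars that it does not meet. By Lemma \ref{cone}(1), the two lifts are also joined by a path avoiding $P$. By Lemma \ref{PB} they are joined by a path avoiding $P\cup Q$, and this path meets fewer stars. So the chosen path lies in $\varphi^{-1}(B)$. Its image is a closed walk in $B$ which is not null-homotopic.
\end{proof}

Let $W$ be a cut of size $\tau$, let $X:=V\setminus W$, and let $a\in W$. The set $X\cup\{a\}$ is essential. Splitting a homotopically nontrivial closed walk at its visits to $a$, we find a closed walk
\begin{equation}\label{loop}
a,\ b_1,\ \ldots,\ b_k,\ a\qquad\text{with } b_1,\ldots,b_k\in X
\end{equation}
which is not null-homotopic. The vertices $b_1$ and $b_k$ lie in different components of $X\cap N(a)$, since otherwise \eqref{loop} would be homotopic to a closed walk in $X$. Hence $W\cap N(a)$ separates $\lk a$, and Lemma \ref{cone}(2) gives
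\begin{equation}\label{local}
L(W\cap N(a))\geqslant d-1\quad\text{and}\quad |W\cap N(a)|\geqslant 2d-2\qquad\text{for all } a\in W.
\end{equation}
We now distinguish whether $W$ is essential or not.

\begin{lem}\label{essential}
If some cut $W$ of size $\tau$ is essential, then $\tau\geqslant 8d/3$.
\end{lem}
\begin{proof}
Let $c_1,\ldots,c_\ell$ be a shortest closed walk in $W$ that is not null-homotopic. It is an induced cycle, and $\ell\geqslant 4$. Every other vertex $z\in W$ has at most three neighbors on this cycle. Indeed, four or more neighbors would divide the cycle into arcs of length at most $\ell-3$. Together with $z$, these arcs form closed walks in $W$ of length less than $\ell$, and one of them is not null-homotopic.

Suppose first that $|W\cap N(c_i)|\geqslant 2d-1$ for all $i$. Summing over $i$, we get
$$\ell(2d-1)\leqslant 3(\tau-\ell)+2\ell.$$
So $3\tau\geqslant 2d\ell\geqslant 8d$.

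Otherwise, by \eqref{local}, we may assume that $S:=W\cap N(c_1)$ has exactly $2d-2$ elements. Then $S$ is minimal with $L(S)\geqslant d-1$. By Lemma \ref{leray}, each vertex of $S$ has at least $2d-4$ neighbors in $S$. As $c_2$ and $c_\ell$ are not adjacent, both are adjacent to the remaining $2d-4$ vertices of $S$. These vertices lie off the cycle and are adjacent to $c_\ell$, $c_1$ and $c_2$, so they are not adjacent to $c_3$. Neither is $c_1$. Using \eqref{local} for $c_3$, we obtain
$$\tau\geqslant(2d-3)+|W\cap N[c_3]|\geqslant 4d-4\geqslant 8d/3.\qedhere$$
\end{proof}

\begin{lem}\label{inessential}
If some cut $W$ of size $\tau$ is inessential, then $n\geqslant 6d$ or $D+\tau\geqslant 6d-2$.
\end{lem}
\begin{proof}
Let $X:=V\setminus W$, choose $a\in W$, and take a closed walk as in \eqref{loop}. Fix a lift $\tilde a$ of $a$, and let $\widetilde W$ be the component of $\varphi^{-1}(W)$ containing $\tilde a$. Then $\varphi$ is injective on $\widetilde W$, so $|\widetilde W|\leqslant\tau$.

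We first show that $\widetilde W$ separates $\tD$. Lift the walk \eqref{loop} and its reverse, both starting at $\tilde a$. Let $y^+$ and $y^-$ be the second vertices of the two lifted walks, and let $z^+$ and $z^-$ be their last vertices. Both $z^+$ and $z^-$ are lifts of $a$ different from $\tilde a$. They lie in other components of $\varphi^{-1}(W)$, so they are neither in $\widetilde W$ nor adjacent to it.

The component of $y^+$ in $\varphi^{-1}(X)$ contains a lift of $b_k$ adjacent to $z^+$. By \eqref{four}, this lift is different from $y^-$, which is a lift of $b_k$ adjacent to $\tilde a$. As $X$ is inessential, $y^-$ does not belong to that component. So no path from $y^+$ to $y^-$ avoids $\varphi^{-1}(W)$. On the other hand, the path $y^+,\tilde a,y^-$ avoids $\varphi^{-1}(W)\setminus\widetilde W$. By Lemma \ref{PB}, no path from $y^+$ to $y^-$ avoids $\widetilde W$. Since $y^\pm$ is joined to $z^\pm$ outside $\widetilde W$, the set $\widetilde W$ separates $z^+$ from $z^-$.

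Let $S\subseteq\widetilde W$ be a minimal set separating $z^+$ from $z^-$, and let $C^\pm$ be the component of $z^\pm$ in $\tD\setminus S$. Every vertex of $S$ has neighbors in both $C^+$ and $C^-$. The set $N(S)\cap C^\pm$ separates $z^\pm$ from $S$. By Lemma \ref{cone}(2), each of the three disjoint sets
$$N(S)\cap C^-,\qquad S,\qquad N(S)\cap C^+$$
has at least $2d$ elements. If $\varphi$ is injective on $S\cup N(S)$, we conclude that $n\geqslant 6d$.

Assume now that $S\cup N(S)$ contains two distinct lifts $u,u'$ of one vertex. Neither of them is in $S$, since otherwise both would be in $\widetilde W$. Put
$$A:=S\cap N(u),\qquad A':=S\cap N(u'),\qquad T:=S\setminus(A\cup A'),$$
where we may assume that $|A|\leqslant|A'|$. The sets $A$ and $A'$ are nonempty. By \eqref{four} they are disjoint and no edge joins them.

In the complex $\tD\setminus T$, the set $A\cup A'$ separates $z^+$ from $z^-$. By the minimality of $S$, neither $A$ nor $A'$ does so alone. Lemma \ref{PB} shows that $H_1(\tD\setminus T)\neq 0$, so $|T|\geqslant 2d-2$ by Lemma \ref{cone}(3). Hence
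\begin{equation}\label{tau}
\tau\geqslant|S|\geqslant 2|A|+2d-2.
\end{equation}

Finally, take $x\in A$. The set $S\cap N(x)$ separates the closed $(d-1)$-manifold $\lk x$. The vertex $u$ of $\lk x$ lies outside this set and has at most $|A|-1$ neighbors in it. By Lemma \ref{far},
$$D\geqslant\deg x\geqslant 4(d-1)+2-2(|A|-1)=4d-2|A|.$$
Adding this to \eqref{tau} gives $D+\tau\geqslant 6d-2$.
\end{proof}

These lemmas combine to give the sharp bound.

\begin{prop}\label{sixd}
A closed flag manifold of dimension $d\geqslant 3$ which is not simply connected has at least $6d$ vertices.
\end{prop}
\begin{proof}
Let $v$ be a vertex of degree $D$, and let $B:=V\setminus N[v]$. Then $n=D+1+|B|$, and $B$ is an essential cut by Lemma \ref{antistar}.

If some cut of size $\tau$ is essential, then Lemmas \ref{maxdeg} and \ref{essential} give
$$n\geqslant D+1+\tau>\Big(\frac{10d}{3}-2\Big)+1+\frac{8d}{3}=6d-1.$$
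Otherwise all cuts of size $\tau$ are inessential. Then $|B|\geqslant\tau+1$, so $n\geqslant D+\tau+2$. By Lemma \ref{inessential}, we again have $n\geqslant 6d$.
\end{proof}

\section{Flag manifolds with few vertices}

In this section we turn to higher homology and finish the proof of the main theorem. The method is the same: a homology class survives the deletion of a star, and this bounds both the number of non-neighbors of a vertex and the maximum degree.

\begin{prop}\label{higher}
Let $\Delta$ be a closed flag $d$-manifold with $n$ vertices, orientable over a field $\F$. Suppose that $H_i(\Delta;\F)\neq 0$, where $1\leqslant i\leqslant d/2$. Then
$$n+\log_2 n\geqslant 6d-4i+4.$$
If $i\geqslant 2$, then also $n\geqslant 4d+3$.
\end{prop}
\begin{proof}
Put $j:=d-i$, so that $H_j(\Delta;\F)\neq 0$ by Poincar\'e duality. Let $v$ be a vertex of maximum degree $D$. By Lemma \ref{cone}(1) we have $L(V\setminus N[v])\geqslant j+1$. Lemma \ref{leray} and Corollary \ref{degree} then give
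\begin{equation}\label{two}
n\geqslant D+2j+3\qquad\text{and}\qquad D\cdot 2^{D-2d+1}\geqslant(2i-1)\,4^{j+1}.
\end{equation}
The second inequality implies $D+\log_2 n\geqslant 2d+2j+1$. Together with the first, this yields $n+\log_2 n\geqslant 2d+4j+4=6d-4i+4$.

Now let $i\geqslant 2$, and suppose that $n\leqslant 4d+2$. Put $t:=j-i\geqslant 0$. The first inequality of \eqref{two} gives
$$D\leqslant 4d-2j-1=6i-1+2t,$$
and so $D-2d+1\leqslant 2i$. The second inequality now gives
$$D\geqslant(8i-4)\,4^t\geqslant 8i-4+2t.$$
Hence $2i\leqslant 3$, a contradiction.
\end{proof}

We can now collect the results.

\begin{thm}\label{main}
Let $\Delta$ be a closed flag manifold of dimension $d\geqslant 3$ with $n$ vertices.
\begin{enumerate}
\item If $\Delta$ is not simply connected, then $n\geqslant 6d$. For every $d$ this bound is attained by a flag triangulation of an $S^{d-1}$-bundle over the circle.
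\item If $\Delta$ is not homotopy equivalent to a sphere, then $n\geqslant 4d+3$.
\item If $d=3$ and $n\leqslant 17$, then $\Delta$ is a $3$-sphere, and $17$ cannot be replaced by $18$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) is the combination of Propositions \ref{example} and \ref{sixd}.

For (2), since $6d\geqslant 4d+3$, we may assume that $\Delta$ is simply connected, and hence orientable. By the theorems of Hurewicz and Whitehead, $H_i(\Delta;\Z)\neq 0$ for some $0<i<d$. So $H_i(\Delta;\F)\neq 0$ for some field $\F$. By Poincar\'e duality we may take $i\leqslant d/2$, and $i\geqslant 2$ because $\Delta$ is simply connected. Now apply Proposition \ref{higher}.

For (3), note that a homology $3$-manifold is a topological manifold. If $n\leqslant 17$, it is simply connected by (1), and so it is a sphere by Perelman's theorem. The non-orientable $S^2$-bundle over the circle of Proposition \ref{example} has $18$ vertices.
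\end{proof}

\begin{rem}
If $\Delta$ triangulates a topological manifold and $n\leqslant 4d+2$, then part (2) and the generalized Poincar\'e theorem show that $\Delta$ is homeomorphic to $S^d$. The hypothesis $d\geqslant 3$ in part (1) is necessary, because the projective plane has a flag triangulation with $11$ vertices \cite{BOW}. For $d\geqslant 4$ we do not know whether $4d+3$ in part (2) can be replaced by $6d$. By Proposition \ref{higher}, a non-spherical flag manifold with fewer than $(6-\epsilon)d$ vertices, for fixed $\epsilon>0$ and large $d$, would have to be at least $(\epsilon d/5)$-connected.
\end{rem}

\end{document}
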